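\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bbm}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newcounter{mainthm}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maintheorem}[mainthm]{Theorem}
\newtheorem{maincorollary}[mainthm]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\loc}{\mathrm{loc}}
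\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Aut}{\mathrm{Aut}^{\mathrm{br}}}
\newcommand{\Nat}{\mathrm{Aut}^{\otimes}}
\newcommand{\FP}{\mathrm{FPdim}}

\title{A Skolem-Noether Theorem for Finite Braided Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\C$ be a finite braided tensor category over an algebraically closed field, with symmetric center $\E$. Every invertible $\C$-module category induces a braided autoequivalence of $\C$, and Davydov and Nikshych raised the problem of describing the kernel and cokernel of this assignment. We give such a description in every characteristic, without assuming semisimplicity. The kernel is governed by the Picard group of $\E$ through an exact sequence of Rosenberg-Zelinsky type. An autoequivalence trivialized on $\E$ is induced by a module category if and only if an explicit non-degenerate extension of $\E$ is equivalent to $\Z(\E)$.

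This condition can fail, but it always holds when $\E$ has no non-trivial simple commutative algebra. As an application, restriction of autoequivalences from a minimal non-degenerate extension to a slightly degenerate category is surjective, with kernel of order at most two.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

We study the Picard crossed module of a finite braided tensor category $\C$, introduced in \cite{DN1}. Two groups of symmetries are attached to $\C$:\ the group $\Aut(\C)$ of braided autoequivalences, and the Picard group $\Pic(\C)$ of invertible module categories. They are related by a homomorphism $\Pic(\C)\rightarrow\Aut(\C)$, whose values we call \textit{inner} autoequivalences. The distinction matters because crossed braided extensions of $\C$ are built from $\Pic(\C)$ \cite{ENO,DN2}, while it is usually $\Aut(\C)$ that one can compute. Further, $\Pic(\C)$ is the Brauer group of $\C$ in the sense of \cite{VOZ}, so that the Brauer groups of all finite dimensional quasi-triangular Hopf algebras arise in this way.

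The classical model is the Skolem-Noether theorem, according to which every automorphism of a central simple algebra is inner. When the center is larger, one considers the automorphisms fixing it. For an algebra that is Azumaya over its center, Rosenberg and Zelinsky \cite{RZ} attach to such an automorphism an invertible module over the center, which is trivial precisely when the automorphism is inner. Thus the whole discrepancy is expressed through invariants of the center.

For braided tensor categories, the role of the center is played by the symmetric center $\Z_{(2)}(\C)$. If it is trivial, then $\Pic(\C)\rightarrow\Aut(\C)$ is an isomorphism. This was proven in \cite{ENO} for fusion categories, and it follows from \cite{DN1,Shi} in general. In \cite{DN1}, Davydov and Nikshych raised the problem of computing the kernel and the cokernel for an arbitrary $\C$, and they worked out the crossed module of a pointed fusion category. At the opposite extreme from the non-degenerate case, Picard groups of finite symmetric tensor categories in characteristic zero were computed in \cite{Car}.

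A closely related question comes from the theory of fermionic topological phases. There, one has a braided category with symmetric center $\mathrm{sVec}$ inside a minimal non-degenerate extension, and one compares the autoequivalences of the two. The kernel of the restriction map supplies the coefficients of one of the anomalies considered in \cite{BB,ABK}, where it is expected to have at most two elements.

We answer both questions for all finite braided tensor categories. As in the classical case, the answers are expressed through invariants of the symmetric center.

\subsection*{Results}
\addcontentsline{toc}{subsection}{Results}

The base field $\kk$ is algebraically closed, of arbitrary characteristic. We fix a finite braided tensor category $\C$ and put $\E:=\Z_{(2)}(\C)$.

\subsubsection*{The Kernel}

Write $\Aut(\C|\E)$ for the group of isomorphism classes of pairs consisting of a braided autoequivalence $\alpha$ of $\C$ and a monoidal isomorphism $\alpha|_{\E}\cong\mathrm{Id}_{\E}$. Directly from the definitions, there is an exact sequence
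$$\Nat(\mathrm{Id}_{\C})\rightarrow\Nat(\mathrm{Id}_{\E})\rightarrow\Aut(\C|\E)\rightarrow\Aut(\C)\rightarrow\Aut(\E).$$
We denote the kernel of the first map by $\Nat(\mathrm{Id}_{\C}|\E)$. An inner autoequivalence comes with a trivialization on $\E$, so that the homomorphism of \cite{DN1} lifts to
$$\partial:\Pic(\C)\rightarrow\Aut(\C|\E).$$
It is therefore enough to understand $\partial$. Below, $\Inv$ denotes the group of invertible objects.

\begin{maintheorem}\label{main:kernel}
There is an exact sequence of groups
\begin{multline*}
1\rightarrow\Inv(\E)\rightarrow\Inv(\C)\rightarrow\Nat(\mathrm{Id}_{\C}|\E)\\
\xrightarrow{\delta}\Pic(\E)\rightarrow\Pic(\C)\xrightarrow{\partial}\Aut(\C|\E).
\end{multline*}
\end{maintheorem}

\subsubsection*{The Cokernel}

A \textit{minimal extension} of $\E$ is a non-degenerate finite braided tensor category of Frobenius-Perron dimension $\FP(\E)^2$ together with a fully faithful braided tensor functor from $\E$. Equivalences of minimal extensions are required to respect these functors. The basic example is the Drinfeld center $\Z(\E)$. To every $\alpha$ in $\Aut(\C|\E)$, we associate a minimal extension $\N_{\alpha}$, the category of local modules over an explicit commutative algebra in $\Z(\C)$.

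\begin{maintheorem}\label{main:cokernel}
The assignment $\alpha\mapsto\N_{\alpha}$ induces an injection from $\mathrm{coker}(\partial)$ to the set of equivalence classes of minimal extensions of $\E$ that contain a Lagrangian algebra. It sends the trivial class to $\Z(\E)$.
\end{maintheorem}

\noindent For instance, if $\E=\mathrm{Rep}(G)$ for a finite group $G$ in characteristic zero, then the obstruction to being inner is a class in $H^3(G,\kk^{\times})$. We show by example that this class can be non-trivial, and that $\delta$ can be non-trivial as well. We do not determine which extensions occur as $\C$ varies.

Let us call $\E$ \textit{anisotropic} if $\one$ is its only simple commutative algebra. This holds for $\mathrm{Vec}$, for $\mathrm{sVec}$, and for all tensor subcategories of the categories $\mathrm{Ver}_{p^n}$ of \cite{BEO}.

\begin{maintheorem}\label{main:SN}
If $\E$ is anisotropic, then $\partial$ is surjective.
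\end{maintheorem}

\subsubsection*{Slightly Degenerate Categories}

Inner autoequivalences extend to every larger braided category. Together with the method used for Theorem \ref{main:kernel}, this yields the following statement, which confirms the expectation of \cite{BB,ABK}.

\begin{maincorollary}\label{main:fermion}
Assume that $\mathrm{char}(\kk)\neq 2$. Let $\M$ be a non-degenerate finite braided tensor category, let $\psi$ be an invertible object generating a copy of $\mathrm{sVec}$, and let $\C$ be the centralizer of $\psi$. Then, restriction from the stabilizer of $\psi$ in $\Aut(\M)$ to $\Aut(\C)$ is surjective. Its kernel is trivial if $X\otimes X^*\cong\one\oplus\psi$ for some object $X$ of $\M$, and has order two otherwise.
\end{maincorollary}

\subsubsection*{Relation to Earlier Work}

Three results are essential to our proofs:\ the description of $\Pic(\C)$ through autoequivalences of $\Z(\C)$ in \cite{DN1}, the relative factorizability theorem of D\'ecoppet \cite{Dec}, and the exactness of simple algebras proven in \cite{CSZ}. Encoding a braided equivalence by a commutative algebra is a technique of \cite{DMNO}. The operators in the proof of Proposition \ref{prop:descent} are module braidings in the sense of \cite{Bro}. The construction of $\N_{\alpha}$ is modeled on the work of Lan, Kong, and Wen \cite{LKW}, who showed that the minimal extensions of a unitary braided fusion category, if they exist, form a torsor over those of its symmetric center. In that setting, Theorem \ref{main:cokernel} can also be approached by combining their theorem with \cite{DN1}, and the bound in Corollary \ref{main:fermion} can be approached through the extension theory of \cite{DN2}.

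\section{Preliminaries}

\subsection{Finite Tensor Categories}\label{sub:finite}

We follow \cite{EGNO}. In particular, the monoidal unit is simple, tensor functors are exact, and tensor subcategories are full and closed under subquotients. A tensor functor $G$ between finite tensor categories is surjective if every object of its target is a subquotient of some $G(X)$. Every object is then a quotient of some $G(X)$ \cite[Section 6.1]{EGNO}. A fully faithful tensor functor between finite tensor categories of the same Frobenius-Perron dimension is an equivalence \cite[Proposition 6.3.3]{EGNO}.

An algebra $A$ in a finite tensor category $\C$ is simple if it is non-zero and has no ideals other than $0$ and $A$. Simple algebras are exact by \cite[Theorem 7.1]{CSZ}. The following facts are then contained in \cite[Chapter 7]{EGNO}.
\begin{itemize}
\item The category ${}_A\C_A$ of bimodules is a finite tensor category of dimension $\FP(\C)$.
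\item For any non-zero object $N$ of the category $\C_A$ of right modules, the algebra $\underline{\mathrm{End}}(N)$ is simple and Morita equivalent to $A$.
\item The algebras Morita equivalent to $\one$ are those of the form $X\otimes X^*$ with $X\neq 0$. The functor $Y\mapsto X\otimes Y$ is an equivalence from $\C$ to the category of left $X\otimes X^*$-modules.
\end{itemize}

\subsection{Centers and Centralizers}

From now on, $\C$ is a finite braided tensor category with braiding $c$ and symmetric center $\E$. We write $c^2_{X,Y}:=c_{Y,X}\circ c_{X,Y}$. The centralizer $\B'$ of a tensor subcategory $\B$ consists of the objects $Y$ such that $c^2_{X,Y}=\id$ for every $X$ in $\B$.

Objects of the Drinfeld center $\Z(\C)$ are objects $Z$ of $\C$ with a half-braiding $\sigma^Z_X:Z\otimes X\rightarrow X\otimes Z$, and $F:\Z(\C)\rightarrow\C$ is the forgetful functor. Every object $Y$ of $\C$ has two lifts,
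$$Y_+:=(Y,c_{Y,-})\quad\textrm{and}\quad Y_-:=(Y,c_{-,Y}^{-1}).$$
They form tensor subcategories $\C_+\simeq\C$ and $\C_-\simeq\C^{\rev}$. Each is the centralizer of the other, and their intersection is $\E$. We let $\K$ be the centralizer of $\E$ in $\Z(\C)$. It has dimension $\FP(\C)^2/\FP(\E)$ by \cite[Theorem 4.9]{Shi}.

\begin{Theorem}[\cite{Dec}]\label{thm:factorizable}
The functor $\C\boxtimes_{\E}\C^{\rev}\rightarrow\K$ given by $X\boxtimes Y\mapsto X_+\otimes Y_-$ is a braided equivalence. In particular, every object of $\K$ is a quotient of some $X_+\otimes Y_-$.
\end{Theorem}

Every $\alpha$ in $\Aut(\C|\E)$ therefore defines a braided autoequivalence $\widetilde{\alpha}:=\mathrm{Id}\boxtimes_{\E}\alpha$ of $\K$. By the universal property of the relative tensor product, $\widetilde{\alpha}$ is determined by its restrictions to $\C_+$ and $\C_-$ together with their identification on $\E$.

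\subsection{Commutative Algebras}

Let $L$ be a commutative algebra in a finite braided tensor category $\Z$. A right $L$-module $M$ is local if its action is unchanged by precomposition with $c^2_{M,L}$. A free module $Z\otimes L$ is local if and only if $c^2_{Z,L}=\id$. The next statement is proven in \cite{SY} for indecomposable exact commutative algebras, and so applies to simple ones by \cite{CSZ}. The semisimple case is due to \cite{DMNO}.

\begin{Theorem}[\cite{SY}]\label{thm:local}
Let $L$ be a simple commutative algebra in $\Z$. Then, $\Z_L$ is a finite tensor category of dimension $\FP(\Z)/\FP(L)$, and the local modules form a braided tensor subcategory $\Z_L^{\loc}$. If $\Z$ is non-degenerate, then $\Z_L^{\loc}$ is non-degenerate of dimension $\FP(\Z)/\FP(L)^2$, and there is a braided equivalence
$$\Z\boxtimes(\Z_L^{\loc})^{\rev}\simeq\Z(\Z_L)$$
lifting the free module functor on the first factor and the inclusion on the second.
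\end{Theorem}

For $\Z$ non-degenerate, a simple commutative algebra $L$ is called Lagrangian if $\FP(L)^2=\FP(\Z)$. In this case, we have $\Z\simeq\Z(\Z_L)$.

A tensor functor $G:\Z\rightarrow\D$ to a finite tensor category is central if it is equipped with a lift to a braided functor $\Z\rightarrow\Z(\D)$. We write $G^R$ for its right adjoint. Applying \cite[Proposition 6.1]{BN} and the argument of \cite[Lemma 3.5]{DMNO} to the image of $G$ gives the following.

\begin{Proposition}\label{prop:central}
If $G$ is central, then $L:=G^R(\one)$ is a simple commutative algebra, and $G$ is the composite of the free module functor $\Z\rightarrow\Z_L$ with a fully faithful tensor functor.
\end{Proposition}

Two observations will be used repeatedly. Firstly, the central structure of a surjective central functor is unique. Indeed, the half-braiding of $G(Z)$ with $G(Z')$ must be the image of the braiding of $\Z$, and every object is a quotient of some $G(Z')$. Secondly, for a tensor subcategory $\B\subseteq\Z$, the algebra $(G|_{\B})^R(\one)$ is the largest subobject of $L$ lying in $\B$. We denote it by $L\cap\B$. It is a simple commutative algebra in $\B$.

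\subsection{The Picard Crossed Module}\label{sub:picard}

Let $A$ be a simple algebra in $\C$. For $Z$ in $\Z(\C)$, we let $\Phi_A(Z)$ be the bimodule $A\otimes Z$, on which $A$ acts from the left by multiplication and from the right through $\sigma^Z_A$. The tensor functor $\Phi_A:\Z(\C)\rightarrow{}_A\C_A$ is central, and it lifts to a braided equivalence $\Z(\C)\simeq\Z({}_A\C_A)$ by \cite{Sch}. Hence $\Phi_A^R(A)$, the full center of $A$ in the sense of \cite{Dav}, is a Lagrangian algebra in $\Z(\C)$.

Put $\Phi_A^{\pm}(Y):=\Phi_A(Y_{\pm})$. The algebra $A$ is Azumaya if both of the functors $\Phi_A^{\pm}:\C\rightarrow{}_A\C_A$ are equivalences. The assignment $A\mapsto\C_A$ identifies the group of Morita classes of Azumaya algebras with $\Pic(\C)$ \cite[Section 3]{DN1}.

\begin{Lemma}\label{lem:subAzumaya}
Let $\B\subseteq\C$ be a tensor subcategory. An algebra $A$ in $\B$ is Azumaya in $\B$ if and only if it is Azumaya in $\C$.
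\end{Lemma}
\begin{proof}
By \cite[Section 3]{VOZ}, a non-zero algebra is Azumaya if and only if the two canonical maps $A\otimes A\rightarrow A\otimes A^*$ given by two-sided multiplication are invertible. These maps are the same in $\B$ and in $\C$.
\end{proof}

In particular, there is a homomorphism $\Pic(\B)\rightarrow\Pic(\C)$. For an Azumaya algebra $A$, we set
$$\partial(A):=(\Phi_A^+)^{-1}\circ\Phi_A^-.$$
This is a braided autoequivalence of $\C$, and the equality $\Phi^+_A|_{\E}=\Phi^-_A|_{\E}$ trivializes it on $\E$. More precisely, the central functor $(\Phi_A^+)^{-1}\circ\Phi_A$ lifts to a braided autoequivalence $\varphi_A$ of $\Z(\C)$, which is the identity on $\C_+$ and is $\partial(A)$ on $\C_-$. Thus
\begin{equation}\label{eq:restriction}
\varphi_A|_{\K}\cong\widetilde{\partial(A)}.
\end{equation}
We order the product in $\Pic(\C)$ so that $A\mapsto\varphi_A$ is multiplicative.

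\begin{Theorem}[{\cite[Section 4]{DN1}}]\label{thm:DN}
The assignment $A\mapsto\varphi_A$ is an isomorphism from $\Pic(\C)$ onto the subgroup of $\Aut(\Z(\C))$ consisting of the autoequivalences whose restriction to $\C_+$ is isomorphic to the inclusion.
\end{Theorem}

Every monoidal automorphism of $\mathrm{Id}_{\C}$ extends to one of $\mathrm{Id}_{\Z(\C)}$, by acting on underlying objects. Any two trivializations of $\varphi_A$ on $\C_+$ are therefore related by an automorphism of $\varphi_A$. It follows that $\varphi_A$ determines the class of $\partial(A)$ in $\Aut(\C|\E)$, and that $\partial$ is a homomorphism. Its image is normal, as $\alpha\circ\partial(A)\circ\alpha^{-1}\cong\partial(\alpha(A))$.

\section{The Kernel}

We show that an Azumaya algebra inducing the trivial autoequivalence can be moved into the symmetric center by a Morita equivalence. We then determine which Azumaya algebras in $\E$ become trivial in $\C$.

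\subsection{Descent to a Centralizer}

\begin{Proposition}\label{prop:descent}
Let $\B\subseteq\C$ be a tensor subcategory, let $A$ be a simple algebra in $\C$, and let $e:\Phi_A^+|_{\B}\rightarrow\Phi_A^-|_{\B}$ be a monoidal natural isomorphism. Assume that one of the following holds:
\begin{enumerate}
\item We have $\B=\C$, and $e_X=\id$ for every $X$ in $\E$.
\item The category $\C$ is non-degenerate.
\end{enumerate}
Then, $A$ is Morita equivalent to an algebra in $\B'$.
\end{Proposition}
\begin{proof}
We begin by equipping every right $A$-module $M$ with a half-braiding along $\B$. For $X$ in $\B$, both modules $M\otimes_A\Phi_A^{\pm}(X)$ have underlying object $M\otimes X$. There are isomorphisms of right $A$-modules
$$X\otimes M\xrightarrow{c_{X,M}}M\otimes_A\Phi^+_A(X)\xrightarrow{e_{M,X}}M\otimes_A\Phi_A^-(X)\xrightarrow{c_{M,X}}X\otimes M,$$
where $e_{M,X}:=M\otimes_Ae_X$. We set
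$$s^M_X:=c_{M,X}\circ e_{M,X}\quad\textrm{and}\quad t^M_X:=s^M_X\circ c_{X,M}.$$
These are natural in $X$ and $M$, and $t^M_X$ is $A$-linear. As $e_{Y\otimes M,X}=\id_Y\otimes e_{M,X}$ for every $Y$ in $\C$, we have
\begin{equation}\label{eq:equivariance}
s_X^{Y\otimes M}=(c_{Y,X}\otimes\id_M)\circ(\id_Y\otimes s^M_X).
\end{equation}
Monoidality of $e$ gives $e_{M,X\otimes X'}=e_{M\otimes_A\Phi_A^-(X),X'}\circ(e_{M,X}\otimes\id_{X'})$. Using naturality with respect to the module map $c_{M,X}$, we obtain
$$s^M_{X\otimes X'}=(\id_X\otimes s^M_{X'})\circ(s^M_X\otimes\id_{X'}).$$
Thus $S(M):=(M,s^M)$ lies in the category $\Z_{\B}(\C)$ of objects of $\C$ with a half-braiding along $\B$. We use the same symbol for an object of $\Z(\C)$ and its image in $\Z_{\B}(\C)$. Equation \eqref{eq:equivariance} then reads $S(Y\otimes M)=Y_+\otimes S(M)$.

We claim that $S(A)$ is a quotient of some $Y_+\otimes W_-$. Under the first assumption, $S(A)$ is an object of $\Z(\C)$ whose half-braiding along $\E$ is $c$. It therefore lies in $\K$, and Theorem \ref{thm:factorizable} applies. Under the second assumption, we have $\K=\Z(\C)$, so it suffices to see that $\Z(\C)\rightarrow\Z_{\B}(\C)$ is surjective. But this functor is dual, with respect to the exact module category $\C$, to the inclusion $\B\boxtimes\C^{\mathrm{mop}}\subseteq\C\boxtimes\C^{\mathrm{mop}}$, and the dual of a fully faithful tensor functor is surjective \cite[Theorem 7.17.4]{EGNO}.

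By duality, we obtain a free module $M$ and a non-zero morphism $f:W_-\rightarrow S(M)$. This means that $s^M_X\circ(f\otimes\id_X)=(\id_X\otimes f)\circ c_{X,W}^{-1}$, that is,
$$t^M_X\circ(\id_X\otimes f)=\id_X\otimes f.$$
Let $N\neq 0$ be the submodule of $M$ generated by the image of $f$. As $t^M_X$ is $A$-linear and natural in $M$, we find that $t^N_X=\id$ for every $X$ in $\B$. Equation \eqref{eq:equivariance} now gives $t_X^{Y\otimes N}=c^2_{X,Y}\otimes\id_N$ for every $Y$ in $\C$.

Finally, put $A':=\underline{\mathrm{End}}(N)$, which is Morita equivalent to $A$. Naturality of $t_X$ with respect to the evaluation $\mathrm{ev}:A'\otimes N\rightarrow N$ yields
$$(\id_X\otimes\mathrm{ev})\circ(c^2_{X,A'}\otimes\id_N)=\id_X\otimes\mathrm{ev}.$$
For any object $V$, the assignment $u\mapsto(\id_X\otimes\mathrm{ev})\circ(u\otimes\id_N)$ is a bijection $\mathrm{Hom}(V,X\otimes A')\rightarrow\mathrm{Hom}_A(V\otimes N,X\otimes N)$. Hence $c^2_{X,A'}=\id$, and $A'$ lies in $\B'$.
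\end{proof}

\subsection{The Exact Sequence}

Given $\lambda$ in $\Nat(\mathrm{Id}_{\C}|\E)$, let $\C_{\lambda}$ be the full subcategory of $\C$ on the objects $X$ such that $c^2_{X,Y}=\id_X\otimes\lambda_Y$ for every $Y$. Let also $\one_{\lambda}$ be the monoidal unit equipped with the half-braiding $\lambda$. Then, $X$ lies in $\C_{\lambda}$ if and only if $X_+=\one_{\lambda}\otimes X_-$. It follows that $\C_{\lambda}$ is closed under subquotients, and that
$$\C_1=\E,\qquad\C_{\lambda}\otimes\C_{\mu}\subseteq\C_{\lambda\mu},\qquad(\C_{\lambda})^*=\C_{\lambda^{-1}}.$$

\begin{Lemma}\label{lem:components}
Every $\C_{\lambda}$ is non-zero. A non-zero object $X$ lies in some $\C_{\lambda}$ if and only if $X\otimes X^*$ lies in $\E$.
\end{Lemma}
\begin{proof}
The object $\one_{\lambda}$ lies in $\K$. By Theorem \ref{thm:factorizable} and duality, there is a non-zero morphism $Y_+\rightarrow\one_{\lambda}\otimes W_-$ for some $Y$ and $W$. Its image lies in $\C_{\lambda}$.

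If $X$ lies in $\C_{\lambda}$, then $X\otimes X^*$ lies in $\C_1=\E$. Conversely, assume that $A:=X\otimes X^*$ lies in $\E$. Then, we have $c^2_{A\otimes X,Y}=\id_A\otimes c^2_{X,Y}$. By naturality with respect to the action $A\otimes X\rightarrow X$, the automorphism $c^2_{X,Y}$ of $X\otimes Y$ is $A$-linear. It therefore equals $\id_X\otimes\lambda_Y$ for a unique $\lambda_Y$, as recalled in Section \ref{sub:finite}. By uniqueness, $\lambda$ is natural and is trivial on $\E$. It is monoidal by the hexagon axiom.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:kernel}]
By Lemma \ref{lem:components}, an invertible object lies in a unique $\C_{\lambda}$. This defines the homomorphism $\Inv(\C)\rightarrow\Nat(\mathrm{Id}_{\C}|\E)$, whose kernel is $\Inv(\E)$.

In order to define $\delta(\lambda)$, pick a non-zero object $X$ of $\C_{\lambda}$. The algebra $X\otimes X^*$ lies in $\E$, where it is Azumaya by Lemma \ref{lem:subAzumaya}. We let $\delta(\lambda)$ be its class. If $X'$ is another choice, then the bimodule $X\otimes X'^*$ lies in $\E$ and provides a Morita equivalence, so $\delta$ is well-defined. For $Y\neq 0$ in $\C_{\mu}$, the algebra $Y\otimes Y^*$ lies in $\E$, so that the braiding gives an isomorphism of algebras $(X\otimes Y)\otimes(X\otimes Y)^*\cong(X\otimes X^*)\otimes(Y\otimes Y^*)$. Hence $\delta$ is a homomorphism.

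If $\C_{\lambda}$ contains an invertible object, then $\delta(\lambda)$ is trivial. Conversely, if $\delta(\lambda)$ is trivial, then $X\otimes X^*\cong U\otimes U^*$ as algebras for some $U$ in $\E$. The object $U^*\otimes_{X\otimes X^*}X$ is a composite of invertible bimodules from $\one$ to $\one$, so it is invertible. It lies in $\C_{\lambda}$ because it is a quotient of $U^*\otimes X$. This proves exactness at $\Nat(\mathrm{Id}_{\C}|\E)$.

An algebra in $\E$ is Morita trivial in $\C$ if and only if it is of the form $X\otimes X^*$ for some non-zero $X$ in $\C$. Exactness at $\Pic(\E)$ thus follows from Lemma \ref{lem:components}.

If $A$ lies in $\E$, then $\Phi_A^+=\Phi_A^-$, so that $\partial(A)$ is trivial. Conversely, if $\partial(A)$ is trivial in $\Aut(\C|\E)$, then there is a monoidal isomorphism $\Phi_A^+\cong\Phi_A^-$ that is the identity on $\E$. By Proposition \ref{prop:descent}, $A$ is Morita equivalent to an algebra in $\E$, which is Azumaya there by Lemma \ref{lem:subAzumaya}. This proves exactness at $\Pic(\C)$.
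\end{proof}

\section{The Cokernel}

We encode the elements of $\Aut(\C|\E)$ by commutative algebras in $\K$. We then show that their orbits under $\Pic(\C)$ are separated by their categories of local modules in $\Z(\C)$.

\subsection{The Algebra of an Autoequivalence}

\begin{Definition}
For $\alpha$ in $\Aut(\C|\E)$, we write $L_{\alpha}:=(F\circ\widetilde{\alpha})^R(\one)$ for the simple commutative algebra in $\K$ associated to the central functor $F\circ\widetilde{\alpha}:\K\rightarrow\C$.
\end{Definition}

\noindent This functor is surjective, so Proposition \ref{prop:central} gives $\K_{L_{\alpha}}\simeq\C$, where $X$ corresponds to the free module $X_+\otimes L_{\alpha}$. In particular, $\FP(L_{\alpha})=\FP(\C)/\FP(\E)$. By construction, for every $\gamma$ in $\Aut(\C|\E)$, we have
\begin{equation}\label{eq:translation}
\widetilde{\gamma}(L_{\alpha})\cong L_{\alpha\gamma^{-1}}.
\end{equation}

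\begin{Lemma}\label{lem:faithful}
If $L_{\alpha}\cong L_{\beta}$ as algebras, then $\alpha=\beta$ in $\Aut(\C|\E)$.
\end{Lemma}
\begin{proof}
By Proposition \ref{prop:central}, there is a tensor autoequivalence $\Psi$ of $\C$ with $F\circ\widetilde{\beta}\cong\Psi\circ F\circ\widetilde{\alpha}$. Restricting to $\C_+$ trivializes $\Psi$. We obtain a monoidal isomorphism $F\circ\widetilde{\beta}\cong F\circ\widetilde{\alpha}$ that is the identity on $\C_+$. Its restriction to $\C_-$ is an isomorphism $\beta\cong\alpha$, which respects the trivializations because $\E\subseteq\C_+$.
\end{proof}

\begin{Lemma}\label{lem:localK}
The functor $\E\rightarrow\K^{\loc}_{L_{\alpha}}$ given by $X\mapsto X\otimes L_{\alpha}$ is a braided equivalence.
\end{Lemma}
\begin{proof}
As $\widetilde{\alpha}$ is trivial on $\E$, we may assume that $\alpha=\mathrm{Id}$. Write $L:=L_{\mathrm{Id}}$. The functor takes values in local modules because $\E$ centralizes $\K$, and it is fully faithful as $\K_L\simeq\C$. It remains to show that $X$ lies in $\E$ whenever $X_+\otimes L$ is local.

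In that case, we have $\sigma^L_X=c^{-1}_{X,F(L)}$. For $Z$ in $\K$, any morphism $f:F(Z)\rightarrow\one$ factors through $F(p)$ for some $p:Z\rightarrow L$ in $\K$. It follows that
$$(\id_X\otimes f)\circ\sigma^Z_X=f\otimes\id_X.$$
Take $Z=(Y^*)_-\otimes Y_+$ and $f=\mathrm{ev}_Y$. We find that $u=c_{Y,X}$ satisfies
$$(\id_X\otimes\mathrm{ev}_Y)\circ(c^{-1}_{X,Y^*}\otimes\id_Y)\circ(\id_{Y^*}\otimes u)=\mathrm{ev}_Y\otimes\id_X.$$
By naturality of the braiding, so does $u=c^{-1}_{X,Y}$. The left hand side determines $u$ by rigidity, so that $c^2_{X,Y}=\id$ for every $Y$.
\end{proof}

\subsection{The Obstruction}

\begin{Definition}
For $\alpha$ in $\Aut(\C|\E)$, we set $\N_{\alpha}:=\Z(\C)^{\loc}_{L_{\alpha}}$.
\end{Definition}

\noindent By Theorem \ref{thm:local}, the category $\N_{\alpha}$ is non-degenerate of dimension $\FP(\E)^2$. By Lemma \ref{lem:localK}, its objects lying in $\K$ form a copy of $\E$. It is therefore a minimal extension of $\E$.

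\begin{Proposition}\label{prop:orbits}
The minimal extensions $\N_{\alpha}$ and $\N_{\beta}$ are equivalent if and only if $\alpha$ and $\beta$ have the same class in $\mathrm{coker}(\partial)$.
\end{Proposition}
\begin{proof}
By Theorem \ref{thm:DN}, Equations \eqref{eq:restriction} and \eqref{eq:translation}, and Lemma \ref{lem:faithful}, the two classes agree if and only if there is a braided autoequivalence $\varphi$ of $\Z(\C)$ that is trivializable on $\C_+$ and satisfies $\varphi(L_{\alpha})\cong L_{\beta}$ as algebras. Such a $\varphi$ induces an equivalence of minimal extensions $\N_{\alpha}\simeq\N_{\beta}$.

For the converse, we reconstruct $\D_{\alpha}:=\Z(\C)_{L_{\alpha}}$ from $\C$ and $\N_{\alpha}$. By Theorem \ref{thm:local}, we have $\Z(\D_{\alpha})\simeq\Z(\C)\boxtimes\N_{\alpha}^{\rev}$. This gives a central functor
$$P_{\alpha}:\C_+\boxtimes\N_{\alpha}^{\rev}\rightarrow\D_{\alpha},\qquad X_+\boxtimes N\mapsto X_+\otimes N.$$
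Its restriction to $\E\boxtimes\E$ is the tensor product $T:\E\boxtimes\E\rightarrow\E$ followed by an inclusion. Thus $P_{\alpha}^R(\one)\cap(\E\boxtimes\E)$ is the algebra $R:=T^R(\one)$, which has dimension $\FP(\E)$.

We claim that $P^R_{\alpha}(\one)=R$. A morphism $X_+\boxtimes N\rightarrow P_{\alpha}^R(\one)$ corresponds to a module map $X_+\otimes L_{\alpha}\rightarrow N^*$. The image of this map is local and lies in $\K$. By Lemma \ref{lem:localK}, it is the free module on a quotient $U$ of $X$ lying in $\E$. The original morphism then factors through $U\boxtimes U^*$, which lies in $\E\boxtimes\E$. As $P^R_{\alpha}(\one)$ is a quotient of some $X_+\boxtimes N$, the claim follows.

By Proposition \ref{prop:central}, $P_{\alpha}$ induces a fully faithful tensor functor
$$(\C_+\boxtimes\N_{\alpha}^{\rev})_R\rightarrow\D_{\alpha}.$$
Both sides have dimension $\FP(\C)\FP(\E)$, so it is an equivalence.

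Now let $\theta:\N_{\alpha}\simeq\N_{\beta}$ be an equivalence of minimal extensions. Then, $\mathrm{Id}\boxtimes\theta$ preserves the algebra $R$. It therefore induces a tensor equivalence $\Theta:\D_{\alpha}\simeq\D_{\beta}$ with $\Theta\circ P_{\alpha}\cong P_{\beta}\circ(\mathrm{Id}\boxtimes\theta)$. As central structures on surjective functors are unique, the braided equivalence
$$\Z(\Theta):\Z(\C)\boxtimes\N_{\alpha}^{\rev}\simeq\Z(\C)\boxtimes\N_{\beta}^{\rev}$$
restricts to $\mathrm{Id}\boxtimes\theta$ on $\C_+\boxtimes\N_{\alpha}^{\rev}$. On each side, the first factor is the centralizer of the second. Hence $\Z(\Theta)$ restricts to a braided autoequivalence $\varphi$ of $\Z(\C)$ that is trivializable on $\C_+$. Moreover, $\varphi$ and $\Theta$ intertwine the two free module functors. Passing to right adjoints, we get $\varphi(L_{\alpha})\cong L_{\beta}$ as algebras.
\end{proof}

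\subsection{Lagrangian Algebras}

A commutative algebra in $\N_{\alpha}$ is the same thing as a commutative algebra $\Lambda$ in $\Z(\C)$ with a map of algebras $L_{\alpha}\rightarrow\Lambda$. The ideals of $\Lambda$ are the same in both categories, and its dimension in $\N_{\alpha}$ is $\FP(\Lambda)/\FP(L_{\alpha})$. Consequently, $\Lambda$ is Lagrangian in $\N_{\alpha}$ if and only if it is Lagrangian in $\Z(\C)$.

\begin{Lemma}\label{lem:existence}
Every $\N_{\alpha}$ contains a Lagrangian algebra.
\end{Lemma}
\begin{proof}
Write $L:=L_{\alpha}$, and let $f:F(L)\twoheadrightarrow A$ be the quotient of $F(L)$ by a maximal ideal in $\C$. Using that $L$ is commutative in $\Z(\C)$, we have
$$m_A\circ(f\otimes f)=m_A\circ(f\otimes f)\circ\sigma^L_{F(L)}=m_A\circ(\id_A\otimes f)\circ\sigma^L_A\circ(\id\otimes f).$$
As $\id\otimes f$ is an epimorphism, we get $m_A\circ(f\otimes\id_A)=m_A\circ(\id_A\otimes f)\circ\sigma^L_A$. This says that $m_A\circ(\id_A\otimes f):\Phi_A(L)\rightarrow A$ is a map of bimodules. It is a map of algebras in ${}_A\C_A$ because $f$ is a map of algebras. By adjunction, we obtain a map of algebras $L\rightarrow\Phi_A^R(A)$. Since $A$ is simple, the target is Lagrangian, as recalled in Section \ref{sub:picard}.
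\end{proof}

\begin{Lemma}\label{lem:transverse}
Let $\N$ be a minimal extension of $\E$ containing a Lagrangian algebra $\Lambda$ such that $\Lambda\cap\E=\one$. Then, $\N$ is equivalent to $\Z(\E)$ as a minimal extension.
\end{Lemma}
\begin{proof}
By Proposition \ref{prop:central}, the free module functor restricts to a fully faithful tensor functor $\E\rightarrow\N_{\Lambda}$. This is an equivalence, as the dimensions agree. The resulting braided equivalence $\N\simeq\Z(\N_{\Lambda})\simeq\Z(\E)$ restricts on $\E$ to a central structure on $\mathrm{Id}_{\E}$. By uniqueness, it is the standard one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:cokernel}]
The first assertion follows from Proposition \ref{prop:orbits} and Lemma \ref{lem:existence}. For the second, observe that the Lagrangian algebra $\Lambda:=F^R(\one)$ in $\Z(\C)$ satisfies $\Lambda\cap\K=L_{\mathrm{Id}}$. Viewed in $\N_{\mathrm{Id}}$, it therefore meets $\E$ in the monoidal unit, and Lemma \ref{lem:transverse} applies.
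\end{proof}

\begin{proof}[Proof of Theorem \ref{main:SN}]
Let $\Lambda$ be a Lagrangian algebra in $\N_{\alpha}$, which exists by Lemma \ref{lem:existence}. The simple commutative algebra $\Lambda\cap\E$ is trivial because $\E$ is anisotropic. We have $\N_{\alpha}\simeq\Z(\E)$ by Lemma \ref{lem:transverse}, so that $\alpha$ lies in the image of $\partial$ by Theorem \ref{main:cokernel}.
\end{proof}

\begin{Example}
If $L$ is a simple commutative algebra in $\E$, then $\E\rightarrow\E_L$ is a surjective symmetric tensor functor, which is an equivalence only if $L=\one$. Incompressible categories are therefore anisotropic, and so are their tensor subcategories. This covers $\mathrm{sVec}$ and, by \cite{BEO}, the categories $\mathrm{Ver}_{p^n}$.
\end{Example}

\section{Applications}

We first apply our results to the problem of extending autoequivalences. We then examine the case of a Tannakian center, where both the kernel and the cokernel can be seen in small examples.

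\subsection{Extending Autoequivalences}

\begin{Theorem}\label{thm:extension}
Let $\C$ be a tensor subcategory of a finite braided tensor category $\M$, and let $\C'$ be its centralizer in $\M$.
\begin{enumerate}
\item Every inner autoequivalence of $\C$ extends to a braided autoequivalence of $\M$. If $\Z_{(2)}(\C)$ is anisotropic, this applies to every braided autoequivalence of $\C$ that is trivializable on $\Z_{(2)}(\C)$.
\item If $\M$ is non-degenerate, then the elements of $\Aut(\M)$ that are trivializable on $\C$ form the image of $\Pic(\C')\rightarrow\Pic(\M)\cong\Aut(\M)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
An Azumaya algebra $A$ in $\C$ is Azumaya in $\M$ by Lemma \ref{lem:subAzumaya}, and the functors $\Phi_A^{\pm}$ for $\M$ extend those for $\C$. Together with Theorem \ref{main:SN}, this proves the first part.

If $\M$ is non-degenerate, then $\partial$ is an isomorphism by Theorems \ref{main:kernel} and \ref{main:SN}. The autoequivalence $\partial(A)$ is trivializable on $\C$ if and only if $\Phi_A^+|_{\C}\cong\Phi_A^-|_{\C}$ as tensor functors. This holds when $A$ lies in $\C'$. The converse, up to Morita equivalence, follows from the second case of Proposition \ref{prop:descent} and Lemma \ref{lem:subAzumaya}.
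\end{proof}

\begin{proof}[Proof of Corollary \ref{main:fermion}]
By the double centralizer theorem \cite[Section 4]{Shi}, we have $\C'=\Z_{(2)}(\C)=\mathrm{sVec}$. This category is anisotropic, and its braided autoequivalences are all isomorphic to the identity. By Theorem \ref{thm:extension}, every braided autoequivalence of $\C$ extends to $\M$, and any extension fixes $\psi$.

By the same theorem, the kernel of restriction is the image of $\Pic(\mathrm{sVec})$ in $\Pic(\M)$. The former group has order two, and it is generated by the Clifford algebra $\one\oplus\psi$ \cite{Wal}. This algebra becomes trivial in $\Pic(\M)$ if and only if it is isomorphic to some $X\otimes X^*$ as an algebra. It is enough to have an isomorphism of objects, because the Clifford algebra is the only simple algebra with underlying object $\one\oplus\psi$.
\end{proof}

\subsection{Tannakian Centers}

In this last subsection, we assume that $\kk$ has characteristic zero.

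\begin{Corollary}\label{cor:Tannakian}
If $\E=\mathrm{Rep}(G)$ for a finite group $G$, then there is an injection of pointed sets $\mathrm{coker}(\partial)\hookrightarrow H^3(G,\kk^{\times})$. In particular, $\mathrm{coker}(\partial)$ is finite.
\end{Corollary}
\begin{proof}
Let $\N$ be a minimal extension of $\mathrm{Rep}(G)$. The algebra $L$ of functions on $G$ is Lagrangian in $\N$. The de-equivariantization $\N_L$ is $G$-graded with trivial component $\N_L^{\loc}=\mathrm{Vec}$. Its monoidal unit is therefore projective, so that $\N_L$ and its equivariantization $\N$ are semisimple. By \cite[Section 4.4]{DGNO} and \cite{ENO}, semisimple minimal extensions of $\mathrm{Rep}(G)$ correspond to faithful $G$-crossed braided extensions of $\mathrm{Vec}$, which are classified by $H^3(G,\kk^{\times})$. We conclude by Theorem \ref{main:cokernel}.
\end{proof}

\begin{Example}
We show that $\partial$ need not be surjective. Let $\M$ be the pointed braided fusion category associated to the group $(\mathbb{Z}/2)^3$, with generators $e$, $m$, $s$, and the quadratic form
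$$q(e^am^bs^d)=(-1)^{ab}\,i^{d},\qquad a,b,d\in\{0,1\}.$$
Let $\C$ be the subcategory generated by $e$ and $s$. Its symmetric center is the copy of $\mathrm{Rep}(\mathbb{Z}/2)$ generated by $e$. The isometry given by $e\mapsto e$ and $s\mapsto es$ defines a braided autoequivalence $\alpha$ of $\C$ that is trivializable on the center.

An extension of $\alpha$ to $\M$ would map $s^{\perp}=\langle e,m\rangle$ isometrically onto $(es)^{\perp}=\langle e,ms\rangle$. This is impossible, since $q$ only takes the values $\pm1$ on the first group, whereas $q(ms)=i$. By Theorem \ref{thm:extension}, $\alpha$ is not inner. By Corollary \ref{cor:Tannakian}, the cokernel of $\partial$ has order exactly two.
\end{Example}

\begin{Example}
We show that $\Pic(\E)\rightarrow\Pic(\C)$ need not be injective. Let $p$ be an odd prime, let $\zeta$ be a primitive $p$-th root of unity, and let $\Gamma$ be the Heisenberg group of order $p^3$. The category $\mathrm{Rep}(\Gamma)$ is $\mathbb{Z}/p$-graded by central characters. Let $\C$ be this tensor category, with the symmetry between objects of degrees $a$ and $b$ multiplied by $\zeta^{ab}$. Then, $\E=\mathrm{Rep}((\mathbb{Z}/p)^2)$, and
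$$\Pic(\E)\cong H^2((\mathbb{Z}/p)^2,\kk^{\times})\cong\mathbb{Z}/p.$$
This group is generated by $V\otimes V^*$, where $V$ is an irreducible representation of $\Gamma$ of dimension $p$. Thus $\delta$ is surjective. By Theorem \ref{main:kernel}, the map $\Pic(\E)\rightarrow\Pic(\C)$ is trivial and $\partial$ is injective.
\end{Example}

\end{document}
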